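\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathscr H}}
\def\cM{{\mathscr M}}
\def\cW{{\mathscr W}}
\def\ol#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\lra{\longrightarrow}
\def\a{\alpha}\def\b{\beta}\def\m{\mu}\def\l{\lambda}
\def\pl{\partial_\lambda}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\FF#1#2#3{{}_2F_1\left({#1 \atop #2};#3\right)}
\def\FFF#1#2#3{{}_3F_2\left({#1 \atop #2};#3\right)}
\def\GG#1#2{\Gamma\left({#1 \atop #2}\right)}

\begin{document}
\title[Regulators of hypergeometric fibrations and their zeros]
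{Regulators of $K_1$ of Hypergeometric Fibrations and Their Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove period and regulator formulas for the deformed hypergeometric fibrations of Asakura and Otsubo with no condition on the local exponents. We show that the real regulator is nonzero at every value of the deformation parameter off the negative real axis, and we determine exactly the exponents for which it has a zero at all.
\end{abstract}


\maketitle

\section{Introduction}
Asakura and Otsubo \cite{AO1,AO2,AO3} computed periods and $K_1$-regulators attached to {\it hypergeometric fibrations} $f:X\to\P^1$ (the definition is recalled in \S\ref{def-sect}). In \cite{AO3} the fibration is pulled back by $s\mapsto\l-s^l$, which gives varieties $X_\l$ for $\l\in\C\setminus\{0,1\}$. An eigencomponent of the relevant part of $H^2(X_\l)$ is governed by five rational numbers. These are the exponents $\a_0,\b_0$ of $f$ at $0$, its exponents $\a,\b$ at $\infty$, and the exponent $q$ of a character of the covering group. The component involves $\l$ only if $q\notin\Z$, and we always take $0<q<1$.

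The main theorems of \cite{AO3} (Theorems 4.1 and 5.1 there) assume
\begin{equation}\label{AO-hyp}
\a_0\in\Z,\qquad q\not\equiv\a,\ \b,\ \a+\b\pmod\Z .
\end{equation}
They give the periods in terms of ${}_2F_1$, and the regulator modulo algebraic functions in terms of ${}_3F_2$. Both formulas contain an auxiliary differential operator $\Theta$. It is deduced that the regulator is not identically zero in $\l$ (\cite[Theorem 5.8]{AO3}).

Our first purpose is to remove \eqref{AO-hyp}. We give the period matrix and the regulator for all exponents, and no auxiliary operator is needed (Theorems \ref{main1}, \ref{main2}). In general the periods are ${}_3F_2$'s and the regulator is a double hypergeometric series. On the Hodge filtration $F^1$ our formula is exact, so that it determines the regulator of each individual $X_\l$.

Our second purpose is to decide whether these individual regulators can vanish. Theorem \ref{main3} says the following.
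\begin{quote}\it
The real regulator is nonzero at every $\l$ which is not a negative real number. It is nonzero at every negative $\l$ as well, except in two explicit cases, in which $\a_0,\b_0,\a-q,\b-q$ all lie between $0$ and $\frac12-q$ modulo $\Z$. In one of these cases it vanishes on the whole negative axis, and in the other on a nonempty finite set.
\end{quote}
In particular one obtains independent elements of $H^3_\cM(X_\l,\Q(2))$ for every algebraic $\l$ off the negative axis (Corollary \ref{cor}). The negative axis cannot be included even for the regulator with rational coefficients (Example \ref{legendre}). We do not determine the cardinality of the finite set, and we do not treat the question of Golyshev stated in \cite{AO3}.

The non-vanishing theorems for such families that we know of concern a general or very general member; besides \cite{AO3}, see Asakura \cite{As2} and Nemoto--Sato \cite{NS}. For the undeformed covering $s\mapsto s^l$, formulas for general exponents are in \cite{AO2}, and non-vanishing for a particular fibration is in \cite{AO1}. For $K_2$ of certain families of curves, Acu\~na--Akman--Kerr \cite{AAK} proved that the zero locus of the real regulator is finite.

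The two formulas are proved, as in \cite{As1,AO3}, by integrating rational forms over thimbles. On the level of local systems this is the middle convolution of Katz \cite{Katz}. The operator $\Theta$ disappears because the Picard--Fuchs equation of $f$ has no apparent singularity (Lemma \ref{key}). For Theorem \ref{main3}, we observe that a zero of the real regulator produces a real-analytic function on the base of $f$ whose zeros all have positive index. The argument principle then excludes most exponents. A related count of indices was used by Ulmer--Urz\'ua \cite{UU} for sections of elliptic surfaces. The remaining exponents are treated by a reflection argument in the style of the moving plane method \cite{GNN}, and by Newtonian potentials.

\subsection*{Notations}
We fix $\ol\Q\subset\C$. Hodge--de Rham structures and their $\chi$-parts are understood as in \cite[\S2]{AO3}. We write $\{x\}\in[0,1)$ for the fractional part, $(x)_n$ for the Pochhammer symbol, $D_t=t\,\partial_t$, and
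\[
\GG{x_1,\dots,x_m}{y_1,\dots,y_n}=\frac{\prod_i\Gamma(x_i)}{\prod_j\Gamma(y_j)}.
\]
A {\it unit} is a germ of a nowhere vanishing holomorphic function, and $d^2z$ is the Lebesgue measure on $\C$.

\section{Hypergeometric Fibrations}
\subsection{Definition}\label{def-sect}
Let $e_0:R_0\to E_0$ be a surjection from a finite-dimensional commutative semisimple $\Q$-algebra to a number field. Let $X$ be smooth and projective over $\ol\Q$. A surjective morphism $f:X\to\P^1$ is a {\it hypergeometric fibration} (\cite[\S3.1]{AO3}) if
\begin{itemize}
\item it is smooth outside $t=0,1,\infty$, and $R_0$ acts on the variation $R^1f_*\Q$,
\item the $e_0$-part of $R^1f_*\Q$ has rank two over $E_0$,
\item the corresponding isogeny factor of the relative Picard variety has totally degenerate semistable reduction at $t=1$.
\end{itemize}

\subsection{Basic properties}\label{basic-sect}
Fix $\chi:R_0\to\ol\Q$ factoring through $e_0$, and put $V=(R^1f_*\Q)(\chi)$. By \cite[\S3.2]{AO3}, $V$ is an irreducible local system of rank two, $F^1V$ has rank one, and the local monodromy $T_1\neq1$ is unipotent. The eigenvalues of $T_0$ and $T_\infty$ are roots of unity. By irreducibility neither $T_0$ nor $T_\infty$ is a scalar.

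A polarization gives a flat hermitian form on $V$, positive on $V^{1,0}$ and negative on its orthogonal complement $V^{0,1}$. We use flat frames in which it is $|x_1|^2-|x_2|^2$, and put
\[
(x_1,x_2)^*=(\ol x_2,\ol x_1).
\]
The hermitian form is then $\det(x,y^*)$, and
\begin{equation}\label{star}
(gx)^*=\det(g)^{-1}g\,x^*,\qquad g\in U(1,1).
\end{equation}
Let $\omega$ be a generator, defined over $\ol\Q$, of the line bundle $F^1V$ on $\P^1\setminus\{0,1,\infty\}$. We regard it as a multivalued $\C^2$-valued function of moderate growth. Then $\omega^*$ spans $V^{0,1}$. The function $h=\det(\omega,\omega^*)$ is single-valued and positive, and
\begin{equation}\label{curv}
\partial_t\partial_{\ol t}\log h=-|\det(\omega,\partial_t\omega)|^2/h^2 .
\end{equation}

Let $z$ be a local coordinate at $p\in\{0,1,\infty\}$. There are rational numbers $\sigma_p\le\sigma'_p$ for which one of the following holds.
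\begin{description}
\item[E] After a change of frame by $SU(1,1)$, $\omega=u\cdot(1,w)$ with $u=z^{\sigma_p}\cdot\text{unit}$, $w=z^{\sigma_p'-\sigma_p}\cdot\text{unit}$ and $\sigma_p<\sigma'_p$.
\item[P] There is a flat basis with $v_1^*=v_1$, $v_2^*=v_2$ such that $\omega=u\cdot(\tau v_1+v_2)$, where $u=z^{\sigma_p}\cdot\text{unit}$ and $\tau-\frac1{2\pi i}\log z$ is holomorphic. Here $\sigma_p'=\sigma_p$.
\end{description}
Indeed, if $T_p$ is semisimple, we take its eigenvectors, which are orthogonal, as a frame. Then $h>0$ means $|w|<1$, which gives \textbf{E}. Otherwise $T_p$ is a scalar multiple of a unipotent element of $SU(1,1)$, and we choose $v_1$ to be its eigenvector. After scaling $v_1$, the function $\tau-\frac1{2\pi i}\log z$ is meromorphic. It has no pole, because $h>0$ forces $\Im\tau$ to have constant sign.

In the two cases we have respectively, with a constant $c_p>0$,
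\begin{equation}\label{h-asym}
h\sim c_p|z|^{2\sigma_p},\qquad h\sim c_p|z|^{2\sigma_p}\log(1/|z|).
\end{equation}
In both cases $\det(\omega,d\omega)=z^{\sigma_p+\sigma_p'-1}\cdot\text{unit}\cdot dz$.

\subsection{Relative 1-form $\omega$}
The next lemma shows that the differential operator in \cite[Lemma 4.3]{AO3} can be dispensed with.

\begin{lem}[Key Lemma]\label{key}
One can choose $\omega$ so that its periods span the solution space of
\[
L=(D_t-\a_0)(D_t-\b_0)-t(D_t+\a)(D_t+\b),
\]
where $\a_0,\b_0,\a,\b$ are rational numbers with
\begin{equation}\label{norm}
\a_0+\b_0+\a+\b=1,\qquad -\b\le-\a<\a_0\le\b_0<1-\b,\qquad -1<\a_0\le0 .
\end{equation}
\end{lem}

\begin{proof}
Put $\kappa=\sigma_0+\sigma_1+\sigma_\infty$. By \eqref{curv}, the function
\[
\log h-2\sigma_0\log|t|-2\sigma_1\log|1-t|
\]
is superharmonic and nonconstant on $\C\setminus\{0,1\}$, so it is not bounded below. By \eqref{h-asym} this forces $\kappa>0$. The number of zeros of $\det(\omega,d\omega)$ in $\C\setminus\{0,1\}$ is $1-\sum_p(\sigma_p+\sigma'_p)\le1-2\kappa<1$. Hence there is none, and $\sum_p(\sigma_p+\sigma'_p)=1$.

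The periods therefore satisfy a Fuchsian equation of order two which is singular only at $0,1,\infty$. Such an equation is determined by its exponents. Multiply $\omega$ by integral powers of $t$ and $1-t$ so that $-1<\sigma_0\le0$ and $\sigma_1=0$. Then $(\a_0,\b_0,\a,\b)=(\sigma_0,\sigma_0',\sigma_\infty,\sigma'_\infty)$ has the required properties.
\end{proof}

We fix this $\omega$. The inequalities in \eqref{norm} prescribe the cyclic order of $-\b,-\a,\a_0,\b_0$ in $\R/\Z$. Hence a quadruple satisfying \eqref{norm} is determined by the unordered pairs $\{\a_0,\b_0\}$ and $\{\a,\b\}$ modulo $\Z$. We note that
\[
\kappa=\a_0+\a=1-\b_0-\b\in(0,\tfrac12],\qquad |\b_0|<1,\qquad 0<\a\le\b<2,
\]
and that $\b_0-\a_0<1$, $\b-\a<1$.

Put $c=\b_0$ if $\b_0\ne0$, and $c=\a_0$ otherwise. We shall use the solutions
\begin{align*}
u_\delta(t)&=t^{\a_0}\FF{\a_0+\a,\a_0+\b}{1}{1-t},\\
u_\gamma(t)&=\GG{c+\a,c+\b}{2c+\a+\b}\,t^c\,\FF{c+\a,c+\b}{2c+\a+\b}{t}.
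\end{align*}
It is classical that $u_\gamma+u_\delta\log(1-t)$ is holomorphic at $t=1$.

\begin{lem}\label{cycles}
There is a basis $\delta,\gamma$ of the $\ol\Q$-local system dual to $V$ such that $\int_\delta\omega=2\pi i\,u_\delta$ and $\int_\gamma\omega=u_\gamma$. Moreover $\delta=(1-T_1)\gamma$, and $\gamma$ lies in the image of $T_0-1$.
\end{lem}

\begin{proof}
The period over a nonzero $T_1$-invariant cycle $\delta$ is $c_1u_\delta$ with $c_1\neq0$. Since $\sigma_1=0$, the form $\omega$ extends to the N\'eron model at $t=1$. Thus $c_1$ is a period of an invariant form on a torus over $\ol\Q$ (cf.\ \cite[Proposition 3.5]{AO3}), and we may take $c_1=2\pi i$. The period over a suitable eigenvector $\gamma$ of $T_0$ is $c_2u_\gamma$. Then $(1-T_1)\gamma=c_2\delta$, so $c_2$ is algebraic and we may take $c_2=1$. If $c\ne0$, the eigenvalue of $\gamma$ is not $1$. If $c=0$, then $T_0$ is unipotent, and the kernel and image of $T_0-1$ coincide.
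\end{proof}

\section{Period Formula}
\subsection{Setting}\label{setting}
The setting is that of \cite[\S4.1]{AO3}. Let $S=\P^1\setminus\{0,1,\infty\}$ with coordinate $\l$, and put $\Sigma=\{0,1,\l,\infty\}$ and $U=\P^1\setminus\Sigma$. Let $\pi(s)=\l-s^l$, and let $X_\l$ be a desingularization of the base change of $X$ by $\pi$. Put $\cM=\pi_*\Q\otimes R^1f_*\Q$. The groups $H^1(U,\cM)$ form a variation of mixed Hodge--de Rham structures $\cH$ on $S$, with an action of $R=R_0[\mu_l]$.

Fix a surjection $e:R\to E$ onto a number field extending $e_0$, and a homomorphism $\chi:R\to\ol\Q$ factoring through $e$. Write $\chi(\zeta)=\zeta^k$ for $\zeta\in\mu_l$ with $0\le k<l$, and put $q=k/l$. Thus $M:=\cM(\chi)$ is the twist of $V$ by $(t-\l)^q$.

The fiber of $W_2\cH$ is $H^1(\P^1,j_*\cM)$, where $j:U\hookrightarrow\P^1$. It consists of the classes which vanish near all points of $\Sigma$. Let $\cH'\subset\cH$ consist of the classes which vanish near $0,\l,\infty$. Since $H^2(\P^1,j_*\cM(e))=0$, there is an exact sequence
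\begin{equation}\label{ext}
0\lra W_2\cH(e)\lra\cH'(e)\lra C(e)\otimes\Q(-1)\lra0,
\end{equation}
where $C$ denotes the coinvariants of $T_1$ on $\cM$. The variation $C(e)$ has rank one over $E$ and type $(1,1)$. It is constant on the covering $\wt S\to S$ defined by $\sqrt[l]{\l-1}$ (\cite[\S5]{AO3}). We put
\[
\cW=W_2\cH(\chi),\qquad \ol\cW=W_2\cH(\ol\chi).
\]
If $q=0$, the $\chi$-part of \eqref{ext} is independent of $\l$, and one is in the case $l=1$ of \cite{AO2}. From now on $0<q<1$, and we make no other assumption.

\subsection{Theorem on periods}
Let $\nu_0=1$ if $\a_0$ or $\b_0$ is an integer, and $\nu_0=0$ otherwise. Define $\nu_\infty$ in the same way from $\a-q$ and $\b-q$. Put $\m=q$ if $q+1\in\{\a,\b\}$, and $\m=q-1$ otherwise. Consider the two lists
\[
(\m,\ \m+1-\a,\ \m+1-\b),\qquad(0,\ \m+\a_0,\ \m+\b_0).
\]
By \eqref{norm} and the choice of $\m$, an entry of the first list is congruent modulo $\Z$ to an entry of the second only if they are equal. Cancelling equal entries in pairs, we obtain lists $(a_1,\dots,a_r)$ and $(b_1,\dots,b_r)$ with
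\[
r=3-\nu_0-\nu_\infty,\qquad a_i-b_j\notin\Z .
\]

\begin{thm}[Period formula]\label{main1}
The rank of $\cW$ is $r$. The class of $\xi=(t-\l)^{\m-1}\omega\,dt$ and its first $r-1$ derivatives form a frame of $\cW$ on all of $S$. With respect to this frame the period matrix is
\[
2\pi i\,\bigl(\pl^{\,m}\,T_{\l=0}^{\,n}F_\m(\l)\bigr)_{0\le m,n<r},\qquad
F_\m(\l)=\Gamma(\m)\,G^{r,0}_{r,r}\Bigl(\l\,\Big|\,{a_1,\dots,a_r\atop b_1,\dots,b_r}\Bigr),
\]
where $G^{r,0}_{r,r}$ is Meijer's function and $T_{\l=0}$ is the local monodromy. If the $b_j$ are distinct modulo $\Z$, the functions $T_{\l=0}^{\,n}F_\m$ may be replaced by
\[
G_j(\l)=\GG{\m,\ (b_i-b_j)_{i\ne j}}{(a_i-b_j)_i}\,\l^{b_j}\,
{}_rF_{r-1}\left({(1+b_j-a_i)_i\atop(1+b_j-b_i)_{i\ne j}};\l\right),\qquad 1\le j\le r.
\]
\end{thm}

The case treated in \cite{AO3} is $\nu_0=1$, $\nu_\infty=0$, $b_1-b_2\notin\Z$.

\subsection{Proof of Period formula: Part 1}\label{hodge-sect}
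We have $\dim H^1(U,M)=4$, by irreducibility and the Euler characteristic. The coinvariants of $M$ at $0,1,\l,\infty$ have dimensions $\nu_0,1,0,\nu_\infty$. Hence $\cW$ has rank $r$.

Next we describe the Hodge filtration for a fixed $\l$. The sections of $M$ are the $\C^2$-valued functions with the same monodromy as $(t-\l)^q\omega$. By \eqref{star}, we may identify the sections of $\ol M=\cM(\ol\chi)$ with the functions having the monodromy of $(t-\l)^{-q}t^{-\a_0-\b_0}\omega$. Complex conjugation then becomes $*$, the polarization $M\otimes\ol M\to\C$ becomes a constant multiple of $\det$, and $F^1$ consists on both sides of the multiples of $\omega$. In particular, the parameters $(q;\a_0,\b_0,\a,\b)$ of $\ol\chi$ are congruent to $(-q;-\b_0,-\a_0,-\b,-\a)$, in this order, and $\kappa$ is unchanged.

By Lemma \ref{key}, \textbf{E} also holds at $p=\l$, with $(\sigma_\l,\sigma'_\l)=(0,1)$. An {\it $\omega$-form} is an algebraic $1$-form $A\omega$ on $U$ with values in $F^1M$ or $F^1\ol M$. If $A=z^{m}\cdot\text{unit}\cdot dz$ at $p\in\Sigma$, we call $m+1+\sigma_p$ its {\it order} at $p$. The order at $1$ is an integer. The orders at $\l,0,\infty$ are congruent modulo $\Z$ to
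\begin{equation}\label{xp}
\begin{aligned}
(x_\l,x_0,x_\infty)&:=(q,\ \{\a_0\},\ \{\a-q\})&&\text{for }M,\\
(x'_\l,x'_0,x'_\infty)&:=(1-q,\ \{-\b_0\},\ \{q-\b\})&&\text{for }\ol M .
\end{aligned}
\end{equation}

We call an $M$-valued $\omega$-form {\it admissible} if its order at each $p\in\Sigma$ is nonzero and greater than $\sigma_p-\sigma_p'$. Termwise integration, with no constant term, then gives a primitive $\phi_p$ which is a section of $M$ on a punctured neighborhood of $p$. Hence an admissible form defines a class in $\cW_\l$. The form $\xi$ is admissible, since its order is $\m$ at $\l$ and is positive at $0,1,\infty$. The form
\[
\xi_n=t^n(t-\l)^{q-2}\omega\,dt
\]
is admissible exactly when $n$ lies in
\[
I=\{n\in\Z\mid -1-\b_0<n<1+\b-q,\quad n\ne-1-\a_0,\quad n\neq1+\a-q\}.
\]

\begin{prop}\label{hodge}
Let $\l\in\C\setminus\{0,1\}$.
\begin{enumerate}
\item $F^2\cH'_\l(\chi)$ is the space of $M$-valued $\omega$-forms of order $\ge0$ at $1$ and of order $>0$ at $0,\l,\infty$. The subspace $F^2\cW_\l$ is defined by the order at $1$ being positive. The same holds for $\ol\chi$.
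\item For an admissible form and $\eta\in F^2\cH'_\l(\ol\chi)$, the $1$-form $\det(\phi_p,\eta)$ is holomorphic at each $p\in\Sigma$.
\item The classes of $\xi_n$, $n\in I$, form a basis of $F^1\cW_\l$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \cite[\S13]{Zucker}, $F^2H^1(U,M)$ is the space of logarithmic $1$-forms with values in $F^1$ of the canonical extension with residues in $[0,1)$. These are the $\omega$-forms of order $\ge0$ everywhere. If the order at $p$ is positive, the form has a primitive near $p$. If it is zero, then $uA$ is single-valued with nonzero residue, so the class does not vanish near $p$.

(2) The form $\det(\phi_p,\eta)$ is meromorphic. Let $o$ and $o'$ be the orders of the two forms. By \textbf{E} and \textbf{P} it is $O(|z|^{o+o'+\sigma'_p-\sigma_p})\,dz/z$ up to logarithmic factors, and the exponent is positive.

(3) Up to a constant, the duality between $\cW_\l$ and $\ol\cW_\l$ is $\sum_p\mathrm{Res}_p\det(\phi_p,\eta)$, and $F^1$ is the annihilator of $F^2$. Hence $\xi_n\in F^1$ by (2).

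Suppose that a linear combination of these forms equals $d\phi$ for an algebraic section $\phi$ of $M$. Then $\phi-\phi_p$ is flat near $p$. Take $0\ne\eta\in F^2\cH'_\l(\ol\chi)$, which exists by \eqref{ext}. By (1) and (2), the rational $1$-form $\det(\phi,\eta)$ has at most a simple pole at $1$ and no other pole. So it is zero, and $\phi=g\omega$ for a function $g$. Then $0=\det(\omega,d\phi)=g\det(\omega,d\omega)$, whence $\phi=0$. This proves linear independence.

It remains to count. By (1), a basis of $F^2\ol\cW_\l$ is given by the forms
\[
t^{1-n-\a_0-\b_0}(t-\l)^{-q}\omega\,dt,\qquad 1+\b-q<n<2-\b_0 .
\]
These $n$, together with $I$, are the integers in $(-1-\b_0,2-\b_0)$ other than $-1-\a_0$, $1+\a-q$ and $1+\b-q$. There are $3-\nu_0-\nu_\infty$ of them. Hence $\sharp I=r-\dim F^2\ol\cW_\l=\dim F^1\cW_\l$.
\end{proof}

\subsection{Proof of Period formula: Part 2}
The space $\cW_\l$ is the quotient of $H^1_c(U,M)$ by the local invariants $\bigoplus_pM^{T_p}$. An admissible form $\xi'$ lifts to the compactly supported form
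\begin{equation}\label{lift}
\wt\xi'=\xi'-\sum_{p\in\Sigma}d(\varrho_p\phi_p),
\end{equation}
where $\varrho_p$ is a cut-off function equal to $1$ near $p$.

Let $0<\l<1$. Let $\Delta$ be the path from $\l$ to $1$, loaded with $\delta$ and the positive branch of $(t-\l)^q$. By Lemma \ref{cycles}, $\delta$ annihilates $M^{T_1}$. Hence $\Delta$ defines a flat $\ol\Q$-rational functional on $\cW$. Its value on $\xi$ is $2\pi i\,\Phi(\l)$, where
\[
\Phi(\l)=\int_\l^1(t-\l)^{\m-1}u_\delta(t)\,dt .
\]
For $\m<0$ the integral is a finite part, that is, it is defined by analytic continuation in $\m$. Gauss' summation formula gives
\[
\int_0^1t^{s-1}u_\delta(t)\,dt=\GG{s+\a_0,s+\b_0}{s+1-\a,s+1-\b}.
\]
Therefore, for large $\Re s$,
\[
\int_0^1\l^{s-1}\Phi(\l)\,d\l=\GG{s,\m}{s+\m}\int_0^1t^{s+\m-1}u_\delta(t)\,dt=\Gamma(\m)\prod_{i=1}^r\frac{\Gamma(s+b_i)}{\Gamma(s+a_i)} .
\]
Since $\sum(a_i-b_i)=\m+1>0$, this identity says that $\Phi=F_\m$ (see \cite{Norlund}).

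The function $F_\m$ is annihilated by $\prod_i(D_\l-b_i)-\l\prod_i(D_\l+1-a_i)$. As $a_i-b_j\notin\Z$, the monodromy of this operator is irreducible, and $T_{\l=1}-1$ has rank one (\cite[\S\S2--3]{BH}). Near $\l=1$ we have $F_\m=(1-\l)^\m\cdot\text{unit}$, so $F_\m$ spans the image of $T_{\l=1}-1$. The span of the functions $T^{\,n}_{\l=0}F_\m$ is thus stable under the whole monodromy group. Consequently those with $0\le n<r$ form a basis of solutions.

Their Wronskian vanishes nowhere on $S$. Hence the derivatives of $\xi$ form a frame, the cycles $T^{\,n}_{\l=0}\Delta$ form a basis, and the period matrix is as stated. If the $b_j$ are distinct modulo $\Z$, then $F_\m=\sum_jG_j$ (\cite[16.17.2]{DLMF}). The two bases then differ by the invertible algebraic matrix $(e^{2\pi i\,nb_j})_{n,j}$. \qed

\section{Regulator Formula}
\subsection{Setting}
Put $H_c=H^1_c(\P^1\setminus\{1\},j_*M)$. It is the quotient of $H^1_c(U,M)$ by $\bigoplus_{p\ne1}M^{T_p}$. Poincar\'e duality identifies the $\ol\chi$-part of \eqref{ext}, twisted by $\Q(2)$, with the dual of
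\[
0\lra M^{T_1}\lra H_c\lra\cW_\l\lra0 .
\]
Over $\wt S$, take a constant generator of $(M^{T_1})^*$, a $\ol\Q$-Betti lift $\ell_B\in H_c^*$, and a $\ol\Q$-de Rham lift $\ell_F\in F^0H_c^*$. The {\it regulator} is the functional
\[
\rho=\ell_B-\ell_F
\]
on $\cW$. It is well defined modulo periods and modulo the algebraic functionals which vanish on $F^1\cW$. In \cite[\S5.2]{AO3} it is denoted by $\rho({}^t\chi)(1)$.

\subsection{Theorem on regulators}
For $n+c>-1$ and $\l\notin[0,1]$ put
\[
H_{\m,n}(\l)=\int_0^1t^n(t-\l)^{\m-1}u_\gamma(t)\,dt .
\]
For $|\l|>1$, termwise integration gives the double hypergeometric series
\[
H_{\m,n}(\l)=(-\l)^{\m-1}\sum_{j,m\ge0}\frac{(1-\m)_j}{j!}\,
\GG{c+\a+m,\ c+\b+m}{1+m,\ 2c+\a+\b+m}\frac{\l^{-j}}{n+c+1+j+m}.
\]

\begin{thm}[Regulator formula]\label{main2}
For a suitable generator and a suitable lift $\ell_B$, the following hold.
\begin{enumerate}
\item On the basis of $F^1\cW$ in Proposition \ref{hodge}, $\rho(\xi_n)=H_{q-1,n}(\l)$ for $n\in I$.
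\item On the frame of $\cW$ in Theorem \ref{main1}, $\rho(\nabla_{\pl}^m\xi)\equiv\pl^{\,m}H_{\m,0}(\l)$ modulo $\ol\Q[\wt S]$.
\item We have $P H_{\m,0}=(\m-1)\l(1-\l)^{\m-2}$, where
\begin{align*}
P={}&D_\l(D_\l-\m-\a_0)(D_\l-\m-\b_0)\\
&-\l(D_\l+1-\m)(D_\l+\a-\m)(D_\l+\b-\m).
\end{align*}
\end{enumerate}
\end{thm}

Statements (1) and (2) together determine the class of $\rho$. If $\nu_0=1$, then $c=1-\a-\b$, and \cite[Lemma 5.4]{AO3} reads
\begin{equation}\label{H-AO}
H_{\m,0}(\l)=\frac{(1-\l)^{\m-1}}{(1-\a)(1-\b)}\,\FFF{1,1,1-\m}{2-\a,2-\b}{\frac1{1-\l}} .
\end{equation}
In this case (2) is the regulator formula of \cite{AO3}, without the operator $\Theta$.

\subsection{Proof of Regulator formula}
Let $\varGamma$ be the path from $0$ to $1$, loaded with $\gamma$ and a branch of $(t-\l)^q$. By Lemma \ref{cycles}, $\gamma$ annihilates $M^{T_0}$ but not $M^{T_1}$. Hence $\varGamma$ is a $\ol\Q$-Betti element of $H_c^*$ which lifts a generator, and we take $\ell_B=\varGamma$.

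Let $n\in I$. Then $n+c>-1$ by the choice of $c$. So the primitives $\phi_0,\phi_1$ of $\xi_n$, paired with $\gamma$, tend to zero at the ends of the path. It follows that $\ell_B(\wt\xi_n)=H_{q-1,n}$, and in the same way $\ell_B(\wt\xi)=H_{\m,0}$. The lift $\ell_F$ is represented by some $\eta\in F^2\cH'_\l(\ol\chi)$. By Stokes' formula, $\ell_F(\wt\xi_n)$ is a multiple of $\sum_p\mathrm{Res}_p\det(\phi_p,\eta)$. This is zero by Proposition \ref{hodge} (2), which proves (1).

The class $\wt\xi$ is an algebraic de Rham section of $H_c$ over $\ol\Q$. Indeed, $\phi_1$ is the unique formal primitive which vanishes at $t=1$ as a section of the canonical extension. Hence $\ell_F(\nabla_{\pl}^m\wt\xi)\in\ol\Q[\wt S]$. Since $\ell_B$ is flat, $\ell_B(\nabla_{\pl}^m\wt\xi)=\pl^{\,m}H_{\m,0}$. This proves (2).

Put $m_j=\int_0^1t^ju_\gamma\,dt$. We integrate $t^jLu_\gamma=0$ by parts, using that $(1-t)D_tu_\gamma\to1$ as $t\to1$. The result is
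\[
(j+2-\a)(j+2-\b)\,m_{j+1}-(j+1+\a_0)(j+1+\b_0)\,m_j=1 .
\]
Applying $P$ to $H_{\m,0}=(-\l)^{\m-1}\sum_j(1-\m)_j\,m_j\l^{-j}/j!$, we therefore get
\[
PH_{\m,0}=(-\l)^{\m-1}\sum_{j\ge0}\frac{(1-\m)_{j+1}}{j!}\l^{-j}=(\m-1)\l(1-\l)^{\m-2}.
\]
This proves (3). \qed

\begin{exmp}[Legendre family]\label{legendre}
For the Legendre family with $l=2$, we have $E=\Q$, $\a_0=\b_0=0$ and $\a=\b=q=\frac12$. Then $\cW=F^1\cW$ has rank one, $\m=-\frac12$, and $F_\m=-2(\l(1-\l))^{-1/2}$. Write $\l=-\cot^2\vartheta$ with $\vartheta\in\C$. By \eqref{H-AO},
\[
\rho(\xi)=4\sin^3\vartheta\;\FF{1,1}{3/2}{\sin^2\vartheta}=\frac{4\vartheta\sin^2\vartheta}{\cos\vartheta},
\qquad 2\pi i\,F_\m=\pm\frac{4\pi\sin^2\vartheta}{\cos\vartheta}.
\]
The cycles $\gamma$ and $\delta=(1-T_1)\gamma$ are rational up to a common factor. So the class of \eqref{ext} is $\pm\vartheta/\pi\in\C/\Q$. It vanishes for infinitely many negative algebraic $\l$. Its image in $\C/\R$ vanishes exactly for $\l<0$.
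\end{exmp}

\section{Zeros of the Real Regulator}
\subsection{Setting}
Fix $\l\in\C\setminus\{0,1\}$. Regarded as an extension of real mixed Hodge structures, \eqref{ext} is classified by the {\it real regulator}. After complexification, and up to a constant, this is the following map $C_\l(e)_\C\to(W_2\cH_\l(e))^{1,1}$. Lift an element once to $F^2\cH'_\l$ and once to $\ol{F^2\cH'_\l}$, and take the $(1,1)$-component of the difference.

Let $Z^\chi\subset\C\setminus\{0,1\}$ be the set of $\l$ at which the $\chi$-part of this map is zero. Since $F^2\cap\ol{F^2}=0$ on $W_2\cH_\l$, we have
\begin{equation}\label{Zchi}
\l\in Z^\chi\quad\Longleftrightarrow\quad F^2\cH'_\l(\chi)\cap\ol{F^2\cH'_\l(\ol\chi)}\ne0 .
\end{equation}
In particular $Z^\chi=Z^{\ol\chi}$, and this set depends only on $L$ and $q$.

\subsection{Theorem on zeros}
\begin{thm}[Non-vanishing]\label{main3}
Let $f$ be any hypergeometric fibration, and let $0<q<1$.
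\begin{enumerate}
\item If both pairs $\{\a_0,\b_0\}$ and $\{\a-q,\b-q\}$ are congruent to $\{0,\frac12-q\}$ modulo $\Z$, then $Z^\chi=(-\infty,0)$.
\item If $q\ne\frac12$ and each of $\a_0,\b_0,\a-q,\b-q$ is congruent modulo $\Z$ to an element of $(\frac12-q)\cdot[0,1)$, then $Z^\chi$ is a nonempty finite subset of $(-\infty,0)$.
\item In all other cases $Z^\chi$ is empty.
\end{enumerate}
\end{thm}

Case (2) occurs even under \eqref{AO-hyp}. For example, the fibration $y^5=x^2(1-x)^3(t-x)^2$ has a character with $(\a_0,\b_0,\a,\b)=(0,\frac15,\frac25,\frac25)$, and one may take $q=\frac15$.

\subsection{Proof of Non-vanishing: Part 1}
Recall the numbers $x_p,x'_p\in[0,1)$ from \eqref{xp}.

\begin{prop}\label{index}
If $Z^\chi\ne\emptyset$, then $\sum_{p=\l,0,\infty}\min(x_p,x'_p)\le\kappa$.
\end{prop}

\begin{proof}
Let $\l\in Z^\chi$. By \eqref{Zchi} there are forms $A\omega\in F^2\cH'_\l(\chi)$ and $B\omega\in F^2\cH'_\l(\ol\chi)$, both of order $0$ at $t=1$, and a $C^\infty$ section $\phi$ of $M$ on $U$, such that
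\[
d\phi=A\omega+(B\omega)^* .
\]
Write $\phi=a\omega+(b\omega)^*$. The functions $a,b$ have the same finite scalar monodromy as $A,B$, and they are not affected by a change of frame in $SU(1,1)$. Choose $N\ge1$ such that $a^N$ and $b^N$ are single-valued, and put
\[
\Pi=a^N-\varepsilon b^N,\qquad|\varepsilon|=1 .
\]
We compute the winding numbers of $\Pi$, discarding finitely many $\varepsilon$ along the way.

\smallskip
{\it Step 1. The zeros of $\Pi$ in $U$ are isolated and have positive index.}
Locally $\Pi$ is a constant times a product of $N$ functions $\psi=\zeta a+\ol\zeta b$, where $|\zeta|=1$ and $(-\ol\zeta^2)^N=\varepsilon$. The holomorphic form $\Omega=\zeta A+\ol\zeta B$ is nonzero provided that $A^N\ne\varepsilon B^N$. We have $\zeta\phi+(\zeta\phi)^*=\psi\omega+(\psi\omega)^*$, and hence
\[
d\bigl(\psi\omega+(\psi\omega)^*\bigr)=\Omega\omega+(\Omega\omega)^* .
\]
Suppose that $\psi$ vanishes at a point with local coordinate $z$. Write $\int_0^z\Omega=c_0z^n+\cdots$ with $c_0\ne0$ and $n\ge1$. Integration gives
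\[
\psi\omega+(\psi\omega)^*=c_0z^n\omega+(c_0z^n\omega)^*+O(|z|^{n+1}).
\]
Since $\omega,\omega^*$ is a basis, $\psi=c_0z^n+O(|z|^{n+1})$. So the zero is isolated, of index $n$.

\smallskip
{\it Step 2. At each $p\in\Sigma$, as $z\to0$ with bounded argument,
\begin{equation}\label{ab}
(ua,ub)=z^{m_p}\,y_p(z)\,\bigl(\mathbf c_p+o(1)\bigr),\qquad y_p>0,\quad\mathbf c_p\in\C^2\setminus\{0\},
\end{equation}
where $m_1=0$, and $m_p\ge\min(x_p,x'_p)$ for $p\ne1$.}
Here $u$ is as in \textbf{E} or \textbf{P}. In case \textbf{E} we have
\begin{equation}\label{caseE}
\phi=\bigl(ua+\ol{w\,ub},\ w\,ua+\ol{ub}\bigr),\qquad w\to0 .
\end{equation}
In case \textbf{P}, writing $\phi=\varphi_1v_1+\varphi_2v_2$, we have
\begin{equation}\label{caseP}
(\tau-\ol\tau)\,ua=\varphi_1-\ol\tau\varphi_2,\qquad(\tau-\ol\tau)\,ub=\ol\varphi_1-\ol\tau\,\ol\varphi_2 .
\end{equation}

Let $p\ne1$, and let $m$ be the smaller of the orders of $A\omega$ and $B\omega$ at $p$. Then $m>0$, and so $m\ge\min(x_p,x'_p)$. We have
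\[
\Bigl(\int_p uA,\int_p uB\Bigr)=z^m(\mathbf c+o(1)),\qquad
\phi=v+\int_pA\omega+\Bigl(\int_pB\omega\Bigr)^*,
\]
with $\mathbf c\ne0$ and $v\in M^{T_p}$. If $v\ne0$, then $1$ is an eigenvalue of $T_p$ on $M$, so that $\min(x_p,x'_p)=0$. It is thus enough to prove \eqref{ab} with $m_p=m$ if $v=0$, and with $m_p=0$ if $v\ne0$.

In case \textbf{E} this follows from \eqref{caseE}, with $y_p=1$, because $\int_pwuA$ and $\int_pwuB$ are $o(|z|^m)$. In case \textbf{P} we have $v=c_0v_1$ for some $c_0\in\C$. Integration by parts gives $\int_p\tau uA=\tau\int_puA+O(|z|^m)$, and likewise for $B$. So \eqref{caseP} becomes
\[
ua=\frac{c_0+O(|z|^m)}{\tau-\ol\tau}+\int_puA,\qquad
ub=\frac{\ol c_0+O(|z|^m)}{\tau-\ol\tau}+\int_puB .
\]
As $\Im\tau\to\infty$, this is \eqref{ab}, with $y_p=1$ if $c_0=0$ and $y_p=1/\Im\tau$ otherwise.

At $p=1$ we are in case \textbf{P}. There are nonzero constants $c_1,c_2$ such that $uA-c_1d\tau$ and $uB-c_2d\tau$ are holomorphic. The function $\varphi_2$ is single-valued and $d\varphi_2=uA+\ol{uB}$, so $c_1+\ol c_2=0$. Hence
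\[
\varphi_2=c_1(\tau-\ol\tau)+O(1),\qquad\varphi_1=\tfrac12c_1(\tau^2-\ol\tau^2)+O(1).
\]
By \eqref{caseP}, $(ua,ub)=\frac12(\tau-\ol\tau)(c_1,c_2)+O(1)$. This is \eqref{ab} with $m_1=0$ and $y_1=\Im\tau$.

\smallskip
{\it Step 3.}
For all but finitely many $\varepsilon$, \eqref{ab} shows that $\Pi$ has no zero near $\Sigma$ and has winding number $N(m_p-\sigma_p)$ around $p$. On the sphere, the winding numbers around all zeros and punctures add up to zero. By Step 1 we obtain $\sum_pm_p\le\sum_p\sigma_p=\kappa$.
\end{proof}

Both $\sum x_p$ and $\sum x'_p$ belong to $\kappa+\Z_{\ge0}$. Suppose that both are at least $\kappa+1$. Two of the three minima in Proposition \ref{index} are attained by the same triple, and the third entry of that triple is less than $1$. So the sum of the minima exceeds $\kappa$, and $Z^\chi=\emptyset$.

Thus if $Z^\chi\ne\emptyset$, we may assume $\sum x'_p=\kappa$, after replacing $\chi$ by $\ol\chi$ if necessary. Then $\b_0>0$ is impossible, since it gives $x_0'=1-\b_0=\kappa+\b>\kappa$. Hence $x'_0=-\b_0$, and it follows that $x'_\infty=q-\b$. We have obtained
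\begin{equation}\label{exc}
\b_0\le0,\qquad\b\le q .
\end{equation}

We now translate the hypotheses (1) and (2) of Theorem \ref{main3}. They are invariant under $\chi\mapsto\ol\chi$, so let $q\ge\frac12$. Under either hypothesis, $\a_0,\b_0,\a-q,\b-q$ have representatives in $[\frac12-q,0]$. The sum of these representatives is congruent to $1-2q$ and differs from it by less than $1$, so it equals $1-2q$. Order each pair of representatives and add $q$ to the second pair. The resulting quadruple satisfies \eqref{norm}, so by uniqueness it is $(\a_0,\b_0,\a,\b)$. In particular \eqref{exc} holds.

It is therefore enough to prove the theorem under \eqref{exc}, which we assume from now on. Put
\[
d_0=\a,\qquad d_1=\a_0+q .
\]
These numbers lie in $(0,q]$, and $q\ge\b_0+\b=1-\kappa\ge\frac12$. By the preceding paragraph and the relation $\a_0+\b_0+\a+\b=1$,
\[
\text{hypothesis (1)}\iff d_0=d_1=\tfrac12,\qquad\text{hypothesis (2)}\iff d_0,d_1>\tfrac12 .
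\]
If $q=\frac12$, then $\kappa=\frac12$, and the exponents are those of Example \ref{legendre}, where the theorem was verified. So we also assume $q>\frac12$.

\subsection{Proof of Non-vanishing: Part 2}
We use the coordinates $z=1/(1-t)$ and $y=1/(1-\l)$. The points $t=\infty,0,1$ become $z=0,1,\infty$, and $\l<0$ means $0<y<1$. By \eqref{exc} and Proposition \ref{hodge}, we have $F^2\cW=0$ and $I=\{0\}$. The lines $F^2\cH'_\l(\chi)$ and $F^1\cW_\l$ are spanned respectively by
\[
\eta(y)=(z-y)^{q-1}z^{-q}\omega\,dz,\qquad\xi(y)=(z-y)^{q-2}z^{-q}\omega\,dz=y^{q-2}\xi_0 .
\]
Put $g=|z|^{-2q}h$ and
\[
J(y)=\int_\C g(z)\,\frac{|z-y|^{2q-2}}{z-y}\,d^2z .
\]
Up to logarithmic factors, $g$ has size $|z-p|^{2d_p-2q}$ at $z=p\in\{0,1\}$, and size $|z|^{-2q}$ at infinity. So the integral converges absolutely for $y\ne0,1$.

\begin{lem}\label{J}
The pairing of $\wt\xi(y)\in H_c$ with $\eta(y)^*\in\cH'_\l(\ol\chi)$ is a nonzero constant times $J(y)$. We have $\l\in Z^\chi$ if and only if $J(y)=0$.
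\end{lem}

\begin{proof}
The integral of $\det(\phi_p,\eta(y)^*)$ over a small circle around a point $p\in\Sigma$ tends to zero with the radius; at $t=\l$ this uses $q>\frac12$. By Stokes' formula, the exact terms in \eqref{lift} do not contribute to the pairing. What remains is $\int\det(\xi(y),\eta(y)^*)=-2iJ(y)$.

By \eqref{Zchi}, $\l\in Z^\chi$ if and only if $\eta(y)^*\in F^2$. Choose $\eta'\in F^2\cH'_\l(\ol\chi)$ with $\eta(y)^*-\eta'\in\ol\cW_\l$. This difference lies in $F^2$ if and only if it is orthogonal to $\xi(y)$. Since $\wt\xi(y)$ is orthogonal to $\eta'$ by Proposition \ref{hodge} (2), the assertion follows.
\end{proof}

In particular $J$ is locally a sum of products of holomorphic and antiholomorphic periods, and so it is real-analytic on $\C\setminus\{0,1\}$.

\begin{lem}\label{reflect}
Let $\Lambda\subset\C$ be a line which does not meet the open segment $(0,1)$. Let $\Lambda^+$ be the open half-plane containing this segment, and let $z\mapsto z'$ be the reflection in $\Lambda$. Then $g(z)>g(z')$ for almost all $z\in\Lambda^+$.
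\end{lem}

\begin{proof}
Put $h_0=|z|^{-2\a}|z-1|^{-2\a_0}h$. Then $g=|z|^{2(\a-q)}|z-1|^{2\a_0}h_0$, and both exponents are $\le0$. So it suffices to prove the assertion for $h_0$. By \eqref{curv} and Lemma \ref{key},
\[
-\partial_z\partial_{\ol z}\log h_0=K/h_0^2,\qquad K=\text{const}\cdot|z|^{2(\b-\a-1)}|z-1|^{2(\b_0-\a_0-1)} .
\]
The exponents in $K$ are negative, so $K(z)>K(z')$ on $\Lambda^+$. Hence the function $v(z)=\log h_0(z)-\log h_0(z')$ on $\Lambda^+\setminus\{0,1\}$ is superharmonic wherever it is negative. It vanishes on $\Lambda$. By \eqref{h-asym} it tends to $0$ at infinity and is bounded below near $0$ and $1$. The minimum principle gives $v\ge0$. Finally $v$ is real-analytic, and it is not identically zero because $K(z)\ne K(z')$.
\end{proof}

Let $y\notin[0,1]$, and take such a line $\Lambda$ through $y$. By Lemma \ref{reflect}, the vector
\[
\ol{J(y)}=\int_\C g(z)\,|z-y|^{2q-4}(z-y)\,d^2z
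\]
has positive component along the normal pointing into $\Lambda^+$. Hence $Z^\chi\subset(-\infty,0)$. Letting $\Lambda$ tend to the real axis from either side, we also see that $g(\ol z)=g(z)$. So $J$ is real on $(0,1)$.

Suppose that $d_0,d_1>\frac12$. Then $2d_p-3>-2$, so the integrand of $J$ is uniformly integrable as $y\to p$, and $J$ is continuous on $[0,1]$. Lemma \ref{reflect}, applied to the vertical lines through $0$ and $1$, gives $J(0)>0>J(1)$. Being real-analytic on $(0,1)$, $J$ has there a finite and nonzero number of zeros. This proves Theorem \ref{main3} (2).

\subsection{Proof of Non-vanishing: Part 3}
It remains to treat the case where $d_p\le\frac12$ for some $p\in\{0,1\}$. We shall rewrite $J$ as a Cauchy transform.

Let $y$ vary, taking $(z-y)^qz^{-q}$ as the twisting factor. This changes the flat structure of $\cH(\chi)$ only by a character of finite order. Now $\wt\xi(y)$ is holomorphic in $y$, and $\nabla\eta(y)=(1-q)\xi(y)\,dy$. Since $F^2\cW=0$, the class $\xi(y)$ has type $(1,1)$. Let $\Xi(y)>0$ be the square of its Hodge norm. By Lemma \ref{J}, $\partial J/\partial\ol y$ is a nonzero constant times $\Xi$.

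The flat hermitian form on $\cW$ is definite on the line $F^1\cW$, and it is definite of the opposite sign on the orthogonal complement $\cW^{0,2}$. So locally $\Xi=|g_0|^2-\sum_{i\ge1}|g_i|^2$ with holomorphic functions $g_i$, and $\log\Xi$ is superharmonic.

Under \eqref{exc} we have $\m=q-1$. By Theorem \ref{main1}, the least exponents of the periods of $\xi(y)=y^{q-2}\xi_0$ at $y=0,1,\infty$ are
\[
d_0-1,\qquad d_1-1,\qquad 1 .
\]
The first two survive the cancellation, because $\a=q$ implies $\b=q$, and $\a_0=0$ implies $\b_0=0$. By Schmid's norm estimates \cite[Theorem 6.6]{Schmid}, $\Xi$ has size $|y-p|^{2d_p-2}$ at $p=0,1$, up to logarithmic factors. At infinity the local monodromy is finite, so $\log\Xi=-2\log|y|+O(1)$. The Riesz representation theorem now gives
\begin{equation}\label{riesz}
\Xi(y)=\text{const}\cdot\exp\Bigl(-\int\log|y-a|\,d\mathfrak m(a)\Bigr).
\end{equation}
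Here $\mathfrak m$ is a positive measure on $\C$ of mass $2$, with $\int\log(1+|a|)\,d\mathfrak m<\infty$. Its atom at $p=0,1$ has mass $2-2d_p>0$.

For small $\epsilon>0$, both $J$ and the Cauchy transform of $\Xi$ are $O(1+|y-p|^{2d_p-1-\epsilon})$ at $p=0,1$, and $O(|y|^{\epsilon-1})$ at infinity. This follows from the sizes of $g$ and $\Xi$. By the removable singularity theorem and Liouville's theorem, $J$ is therefore a nonzero constant times
\[
\mathcal C(y)=\int_\C\frac{\Xi(z)}{y-z}\,d^2z .
\]
We write $[a]$ for the unit mass at $a$.

\begin{lem}\label{potential}
Let $\Xi$ be any function of the form \eqref{riesz}, with $\mathfrak m$ of mass $2$. Suppose that $\mathfrak m\ge[p]$ for some point $p$, and let $y\ne p$ be a point at which $\mathcal C(y)$ converges absolutely. Then $\mathcal C(y)=0$ if and only if $\mathfrak m=[p]+[a]$ for some $a$ and $y$ lies on the segment from $p$ to $a$.
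\end{lem}

\begin{proof}
We take the constant in \eqref{riesz} to be $1$. First let $\mathfrak m=[p]+[a]$, and write $\mathcal C_a$ for $\mathcal C$. Convergence requires $a\ne p,y$. Let $G$ be the Green function of the complement of the segment, with pole at infinity. Then $G^2$ is smooth away from $p$ and $a$, and $\partial_y\partial_{\ol y}G^2=\Xi/2$. Moreover $\partial_yG^2$ is bounded and tends to $0$ at infinity. Hence $\mathcal C_a=2\pi\,\partial_yG^2$. It vanishes on the open segment, and off the segment
\begin{equation}\label{green}
\Re\bigl((y-p)\,\mathcal C_a(y)\bigr)=2\pi\,G(y)\,\Re\sqrt{\frac{y-p}{y-a}}>0 .
\end{equation}

Now suppose that the probability measure $\mathfrak m'=\mathfrak m-[p]$ is not a point mass. Regard $\C$ as a plane in $\R^3$, and put
\[
\Psi(\mathbf x)=\exp\Bigl(-\int\log|\mathbf x-a|\,d\mathfrak m'(a)\Bigr),\qquad\mathbf x\in\R^3 .
\]
For $\epsilon>0$, the function $\ell_a=\frac12\log(|\mathbf x-a|^2+\epsilon)$ satisfies $\nabla^2\ell_a\ge|\nabla\ell_a|^2$ on $\R^3$. By the Cauchy--Schwarz inequality, $\exp(-\int\ell_a\,d\mathfrak m')$ is superharmonic. So is its increasing limit $\Psi$ as $\epsilon\to0$. The same computation with $\epsilon=0$ gives $\nabla^2\Psi<0$ off the plane, since $\mathfrak m'$ is not a point mass.

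As $\Psi>0$ and $\inf\Psi=0$, the Riesz decomposition theorem shows that $\Psi$ is the Newtonian potential of a positive measure. We sweep this measure onto the plane by the Poisson kernel, which does not change the potential on the plane. We obtain
\[
\Xi(z)=\frac{\Psi(z)}{|z-p|}=\int_\C\frac{d\varpi(a)}{|z-p|\,|z-a|},
\]
where the measure $\varpi$ dominates a measure with everywhere positive density. By Fubini's theorem, $\mathcal C(y)=\int\mathcal C_a(y)\,d\varpi(a)$. Now \eqref{green} gives $\Re((y-p)\,\mathcal C(y))>0$.
\end{proof}

If $d_p\le\frac12$, then $\mathfrak m\ge[p]$, and Lemma \ref{potential} applies. Since $\mathfrak m$ has atoms at both $0$ and $1$, it is a sum of two unit masses if and only if $d_0=d_1=\frac12$. In that case $J$ vanishes exactly on $(0,1)$, and otherwise $J$ has no zero. This completes the proof of Theorem \ref{main3}. \qed

\subsection{Complement: Elements of $K_1$}
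\begin{cor}\label{cor}
Let $\l\in\ol\Q\setminus\{0,1\}$, and let $e$ be nontrivial on $\mu_l$. Suppose that $\l$ is not a negative real number, or that no $\chi$ factoring through $e$ falls under (1) or (2) of Theorem \ref{main3}. Then $H^3_\cM(X_\l,\Q(2))$ contains $[E:\Q]$ elements, supported over $t=1$, whose real regulators are linearly independent over $\R$. If $W_2\cH_\l(e)$ contains no nonzero Hodge class, they are linearly independent modulo decomposable elements.
\end{cor}

\begin{proof}
The motivic cohomology with support in the fibers over $t=1$ surjects onto $C_\l(e)\otimes\Q(1)$. On it, Beilinson's regulator induces the connecting map of \eqref{ext}, up to sign. Surjectivity is proved in \cite[\S4.3]{AO2} by an argument involving only these fibers, and for the compatibility see also \cite[\S5.2]{AO3}.

We lift a $\Q$-basis of $C_\l(e)\otimes\Q(1)$. The space $C_\l(e)_\C$ is the sum of its $\chi$-parts, which are lines. By Theorem \ref{main3} the real regulator is nonzero on each of them, so it is injective. The real regulator of a decomposable element lies in the span of the divisor classes. Under the last hypothesis this span projects to zero in $W_2\cH_\l(e)$.
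\end{proof}

\begin{thebibliography}{99}
\bibitem{AAK} RJ Acu\~na, D. Akman and M. Kerr, {\it Real regulator maps with finite 0-locus}, arXiv:2407.10392.
\bibitem{As1} M. Asakura, {\it A formula for Beilinson's regulator map on $K_1$ of a fibration of curves having a totally degenerate semistable fiber}, arXiv:1310.2810.
\bibitem{As2} M. Asakura, {\it A simple construction of indecomposable higher Chow cycles in elliptic surfaces}, arXiv:1402.0074.
\bibitem{AO1} M. Asakura and N. Otsubo, {\it CM periods, CM regulators and hypergeometric functions, I}, arXiv:1503.07962.
\bibitem{AO2} M. Asakura and N. Otsubo, {\it CM periods, CM regulators and hypergeometric functions, II}, arXiv:1503.08894.
\bibitem{AO3} M. Asakura and N. Otsubo, {\it Regulators of $K_1$ of hypergeometric fibrations}, arXiv:1709.04144.
\bibitem{BH} F. Beukers and G. Heckman, {\it Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. {\bf 95} (1989), 325--354.
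\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, {\it Symmetry and related properties via the maximum principle}, Comm. Math. Phys. {\bf 68} (1979), 209--243.
\bibitem{Katz} N. Katz, {\it Rigid local systems}, Ann. of Math. Studies {\bf 139}, Princeton Univ. Press, 1996.
\bibitem{NS} Y. Nemoto and K. Sato, {\it Construction of higher Chow cycles on cyclic coverings of $\P^1\times\P^1$, Part II}, arXiv:2603.04888.
\bibitem{Norlund} N. E. N{\o}rlund, {\it Hypergeometric functions}, Acta Math. {\bf 94} (1955), 289--349.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.
\bibitem{Schmid} W. Schmid, {\it Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. {\bf 22} (1973), 211--319.
\bibitem{UU} D. Ulmer and G. Urz\'ua, {\it Bounding tangencies of sections on elliptic surfaces}, arXiv:2002.01906.
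\bibitem{Zucker} S. Zucker, {\it Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. {\bf 109} (1979), 415--476.
\end{thebibliography}

\end{document}
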